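\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[SPECTRAL SETS BETWEEN THE SPECTRUM AND THE NUMERICAL RANGE]{A CROUZEIX INEQUALITY AT EVERY SCALE BETWEEN THE SPECTRUM AND THE NUMERICAL RANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Hilbert space operator $T$ and $\eta>0$, remove from the plane every disk of radius $\eta$ at whose center the resolvent has norm at most $1/\eta$. What is left lies in the $\eta$-pseudospectrum, and grows from the spectrum to the numerical range as $\eta$ increases. We prove that it is a complete $K$-spectral set for $T$ with $K=C(1+\nu^2/\eta^2)$, where $C$ is absolute and $\nu$ is the smaller of $\|T^*T-TT^*\|^{1/2}$ and the distance from $T$ to the normal operators. The constant does not depend on the dimension, the length of the boundary or the number of holes, and the exponent $2$ is optimal. When $\eta^2$ is large compared with the self-commutator, the scalar constant is at most $2+o(1)$, which matches Crouzeix's inequality. As a consequence, the uniform spectral estimate for thin annuli extends from the circle to every compact set.
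\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $T\in\mathcal B(H)$ be a bounded Hilbert space operator. A compact set $X\supset\sigma(T)$ is a \textit{complete $K$-spectral set} for $T$ if
$$\|F(T)\|\le K\sup_{z\in X}\|F(z)\|$$
for every matrix-valued $F$, of any size, that is holomorphic near $X$. It is a \textit{$K$-spectral set} if this holds for scalar $F$. The closure of the numerical range $W(T)$ has these properties with a universal constant. The double-layer potential method of Delyon and Delyon \cite{DD} led to this fact in \cite{Cr07} and to the constant $1+\sqrt2$ in \cite{CP}. The optimal constant $2$ was recently obtained by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, and in the complete sense by OpenAI \cite{OAI}.

The numerical range is convex, so it misses the gaps and holes of the spectrum, and much effort has gone into finding smaller sets. The model case is Shields' problem \cite{Sh} on the annulus $\{1/R\le|z|\le R\}$ and the operators with $\|T\|,\|T^{-1}\|\le R$. Badea, Beckermann and Crouzeix \cite{BBC} found the first constant that stays bounded as $R\to1$. Crouzeix and Greenbaum \cite{CG19} adapted the double-layer method to this setting, and Jury and Tsikalas \cite{JT} studied the operator classes on the annulus that the method singles out. The best constant is now known to be $2$, in both the scalar and the complete sense \cite{Ts22,Jin,LS,PT}.

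For more complicated sets, the available constants depend on the geometry. The estimates of \cite{BBC,GW,Ts26,CG26} for domains obtained by removing disks grow with the number of disks or the length of the boundary. For instance, removing disks $D(\lambda_j,\eta)$ with $\|(\lambda_j-T)^{-1}\|\le1/\eta$ from a convex domain containing $\overline{W(T)}$ gives the constant $2+\ell/(2\pi\eta)$, where $\ell$ is the length of the new arcs \cite{CG26}. The constants in \cite{DEY} and \cite[Theorem D]{PT} depend on the domain as well. Likewise, the standard estimate on the $\eta$-pseudospectrum has the constant $\ell/(2\pi\eta)$, where $\ell$ is the length of its boundary \cite{TE}. This is as large as $n$ even for a normal $n\times n$ matrix.

The purpose of this paper is to show that one may remove \textit{all} such disks, at a cost that depends only on how far $T$ is from being normal.

\begin{definition}
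Put $s(\lambda)=s_T(\lambda)=\|(\lambda-T)^{-1}\|^{-1}$, with $s=0$ on $\sigma(T)$. An open disk $D(\lambda,\eta)$ is a \textit{resolvent disk} if $0<\eta\le s(\lambda)$. Define
$$\Lambda_\eta(T)=\{z: s(z)\le\eta\},\qquad \Sigma_\eta(T)=\CC\setminus\bigcup_{s(\lambda)\ge\eta}D(\lambda,\eta),$$
$$c(T)=\|T^*T-TT^*\|,\qquad \nu(T)=\min\Big\{c(T)^{1/2},\ \inf_{N\text{ normal}}\|T-N\|\Big\}.$$
\end{definition}

The compact set $\Sigma_\eta(T)$ lies in both $\overline{W(T)}$ and the pseudospectrum $\Lambda_\eta(T)$. It shrinks to $\sigma(T)$ as $\eta\to0$ and exhausts the interior of $W(T)$ as $\eta\to\infty$ (Lemma \ref{basic}). It can have arbitrarily many components and holes, and its boundary can touch the spectrum. Our main result reads as follows.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $T\in\mathcal B(H)$ and $\eta>0$, the set $\Sigma_\eta(T)$ is a complete $K$-spectral set for $T$ with
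$$K=C\Big(1+\frac{\nu(T)^2}{\eta^2}\Big).$$
\end{theorem}

Thus Crouzeix's inequality survives, with a universal constant, all the way down to the scale $\nu(T)$. Well above the scale $c(T)^{1/2}$, even the value of the constant survives.

\begin{theorem}\label{two}
There is an absolute constant $C$ such that, whenever $\eta\ge 2c(T)^{1/2}>0$, the set $\Sigma_\eta(T)$ is a $K$-spectral set for $T$ with
$$K=2+\frac{C}{\log\big(\eta/c(T)^{1/2}\big)}.$$
\end{theorem}

The number $2$ cannot be lowered, as $T=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ has norm $2$ and $\Sigma_\eta(T)\subset\overline\DD$ for every $\eta$. On the larger set $\Lambda_\eta(T)$ our constant is explicit. Moreover, the exponent in Theorem \ref{main} is optimal even there, and even if $\nu(T)$ is replaced by the larger quantity $\|T\|$.

\begin{theorem}\label{pseudo}
\textup{(i)} Let $\gamma=c(T)/\eta^2$. Then $\Lambda_\eta(T)$ is a complete $K$-spectral set for $T$ with $K=(\sqrt\gamma+\sqrt{\gamma+2})^2\le4+4\gamma$.

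\textup{(ii)} If $\theta<2$, there is no constant $C'$ such that $\Lambda_\eta(T)$ is a $C'(1+\|T\|/\eta)^\theta$-spectral set for every matrix $T$ and every $\eta>0$.
\end{theorem}

Let us return to the annulus. By the polar decomposition, an operator with $\|T\|,\|T^{-1}\|\le R$ lies within $\varepsilon=(R-R^{-1})/2$ of a normal operator whose spectrum is on the middle circle, and the annulus is the $\varepsilon$-neighborhood of that circle. The uniform bound of \cite{BBC} for thin annuli is therefore the simplest case of the next result, in which the circle becomes an arbitrary compact set.

\begin{corollary}\label{pert}
Let $X$ be a complete $1$-spectral set for $T_0$ (for example, $T_0$ normal and $X=\sigma(T_0)$) and let $\|E\|\le\varepsilon$.
\begin{itemize}
\item[(i)] Every compact set $Y\supset X+\varepsilon\overline\DD$ whose complement is a union of open disks of radius $\eta$ is a complete $C(1+\varepsilon^2/\eta^2)$-spectral set for $T_0+E$.
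\item[(ii)] For $r>\varepsilon$, the set $X+r\overline\DD$ is a complete $Cr^2/(r-\varepsilon)^2$-spectral set for $T_0+E$.
\end{itemize}
\end{corollary}

In particular, $\|f(N+E)\|$ is at most an absolute constant times the maximum of $|f|$ on the $2\|E\|$-neighborhood of $\sigma(N)$, for every normal $N$. Earlier perturbation estimates that we know of either contain the length of a contour \cite{SEM} or require the perturbed operator to be normal too \cite{APPS}.

The main new ingredient is a square function estimate over the whole plane (Lemma \ref{square}). It shows that the contributions of distant parts of the boundary are almost orthogonal. The double-layer potential is then needed only for one small piece of the boundary at a time. Theorems \ref{main} and \ref{pseudo} do not use the recent solution of Crouzeix's conjecture. Theorem \ref{two} does, through the extension of \cite{LS} given in \cite{CG26}.

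Section \ref{prelims} treats finite unions of resolvent disks. Section \ref{secpseudo} contains the square function estimate and Theorem \ref{pseudo}(i). We prove Theorem \ref{main} and Corollary \ref{pert} in Section \ref{secmain}, and Theorem \ref{two} in Section \ref{sectwo}. Section \ref{secsharp} contains Theorem \ref{pseudo}(ii) and the questions that we leave open.

\section{PRELIMINARIES}\label{prelims}

Throughout, $C$ is an absolute constant that may change from line to line, $m$ is area measure, and $R(\zeta)=(\zeta-T)^{-1}$. If $F$ is $M_d$-valued, then $F(T)$ acts on $\CC^d\otimes H$, and an operator $Y$ on $H$ is identified with $I\otimes Y$.

\subsection{Resolvent disks}
We use the standard facts that $s$ is $1$-Lipschitz and that $s(\lambda)\ge\dist(\lambda,W(T))$.

\begin{lemma}\label{basic}
We have $\sigma(T)\subset\Sigma_\eta(T)\subset\Lambda_\eta(T)\cap\overline{W(T)}$. The sets $\Sigma_\eta(T)$ increase with $\eta$, their intersection is $\sigma(T)$, and their union contains the interior of $W(T)$.
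\end{lemma}
\begin{proof}
Since $s$ is $1$-Lipschitz, a resolvent disk misses $\sigma(T)$ and is a union of resolvent disks of any smaller radius. A point with $s(z)\ge\eta$ is the center of a removed disk. A point outside $\overline{W(T)}$ lies in a disk of radius $\eta$ that misses $W(T)$, and this is a resolvent disk. These remarks give everything except the last claim.

Suppose that $\overline{D}(z,\delta)\subset W(T)$ and that $z$ lies in a resolvent disk $D(\lambda,\eta)$ with $\eta>\delta$. Choose a unit vector $x$ for which $p=\langle Tx,x\rangle$ satisfies $|p-\lambda|\le\eta-\delta$. Then
$$\eta^2\le\|(T-\lambda)x\|^2=\|(T-p)x\|^2+|p-\lambda|^2\le4\|T\|^2+(\eta-\delta)^2,$$
which is false for large $\eta$.
\end{proof}

\subsection{Finite unions of disks}
Let $V=\bigcup_{j=1}^nD(\lambda_j,r)$, with distinct centers, and let $\ell(V)$ be the length of $\partial V$. We call the radius $r$ \textit{generic} if no two of the circles are tangent and no three have a common point. For fixed centers, this excludes only finitely many values of $r$.

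\begin{lemma}\label{length}
\textup{(i)} The part of $\partial V$ in a disk of radius $\varrho$ has length at most $12\varrho+16\varrho^2/r$.

\textup{(ii)} If $\big||\lambda_j|-r\big|\le\delta r$ for all $j$, where $0<\delta\le10^{-3}$, then $\ell(V)\le(4\pi+C\delta^{1/3})r$.
\end{lemma}
\begin{proof}
We may take $r=1$. All but finitely many points $\sigma\in\partial V$ lie on exactly one circle, and for these we put $\mathbf n=\sigma-\lambda_j$.

(i) For $e\in\{\pm1,\pm i\}$, let $\Gamma_e$ consist of the points with $\Re(\mathbf n\bar e)\ge1/\sqrt2$. If $\sigma\in\Gamma_e$, the open segment from $\sigma$ to $\sigma-\sqrt2e$ lies in $V$. So a line parallel to $e$ meets $\Gamma_e$ at most $1+\sqrt2\varrho$ times inside the given disk. Projection along $e$ reduces arc length on $\Gamma_e$ by a factor of at most $\sqrt2$. The total length is therefore at most $4\cdot\sqrt2\cdot2\varrho(1+\sqrt2\varrho)$.

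(ii) By (i), the part of $\partial V$ in $D(0,\delta^{1/3})$ has length at most $C\delta^{1/3}$. If $\sigma$ is any point of the $j$th circle with $|\sigma|\ge\delta^{1/3}$, then
$$2\Re\big((\sigma-\lambda_j)\bar\sigma\big)=|\sigma|^2+1-|\lambda_j|^2\ge(1-3\delta^{1/3})|\sigma|^2>0.$$
Hence, beyond the radius $\delta^{1/3}$, a ray from the origin can leave the disks but cannot enter them. It therefore meets $\partial V$ at most once there. In terms of the polar angle $\vartheta$, arc length on this part of $\partial V$ is
$$\frac{|\sigma|^2\,d\vartheta}{\Re(\mathbf n\bar\sigma)}\le\frac{2\,d\vartheta}{1-3\delta^{1/3}},$$
and (ii) follows.
\end{proof}

\subsection{The double-layer potential}
Let $\Omega\supset\sigma(T)$ be a bounded open set whose boundary consists of finitely many piecewise smooth closed curves, positively oriented and parametrized by arc length. Put
$$\mu(\sigma,T)=\frac1{2\pi i}\big(\sigma'R(\sigma)-\overline{\sigma'}R(\sigma)^*\big),\qquad\text{so that}\quad\int_{\partial\Omega}\mu(\sigma,T)\,|d\sigma|=2I.$$
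We need the following form of the Lorist--Schwenninger theorem, due to Crouzeix and Greenbaum \cite[Theorem 1]{CG26}.

\begin{theorem}\label{CG}
Let $\omega$ be a bounded measurable real function on $\partial\Omega$ with $\mu(\sigma,T)+\omega(\sigma)\ge0$ almost everywhere, and let $\rho=2+\int_{\partial\Omega}\omega\,|d\sigma|$. Then $\overline\Omega$ is a $K$-spectral set for $T$ with $K=\max\{\rho,1+\sqrt{\rho/2}\}$. In particular, one may take $K=\max\{2,\rho\}$.
\end{theorem}

The first estimate in the next lemma comes from the argument of \cite{CP,CG19} in the form given in \cite{RS}. We include the proof because we need it for matrix-valued functions.

\begin{lemma}\label{finite}
Assume that $r$ is generic and $r<s(\lambda_j)$ for all $j$. Let $h$ be matrix-valued and holomorphic near $\CC\setminus V$, with $\|h\|\le1$ on $\CC\setminus V$. Then
$$\|h(T)\|\le3+\frac{\ell(V)}{2\pi r}.$$
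If $h$ is scalar, then also $\|h(T)\|\le\max\{2,\ell(V)/(2\pi r)\}$.
\end{lemma}
\begin{proof}
Let $\Omega=D(0,M)\setminus\overline V$ with $M$ large. On the $j$th circle, $w=(\sigma-\lambda_j)(T-\lambda_j)^{-1}$ is a strict contraction and
$$\mu(\sigma,T)+\frac1{2\pi r}=\frac1{2\pi r}\big(2\Re(1-w)^{-1}-1\big)\ge0.$$
On the outer circle,
$$\mu(\sigma,T)=\frac1{\pi M}\Re(1-T/\sigma)^{-1}\ge\frac1{\pi(M+\|T\|)}.$$
So Theorem \ref{CG} applies with $\rho=\ell(V)/(2\pi r)+2\|T\|/(M+\|T\|)$. Letting $M\to\infty$ gives the scalar estimate.

For the matrix estimate, take $\omega=1/(2\pi r)$ on $\partial V$ and $\omega=0$ on the outer circle, so that $\rho=2+\ell(V)/(2\pi r)$. Let $\kappa<\infty$ be the supremum of $\|F(T)\|$ over the unit ball of $H^\infty(\Omega;M_d)$. For $F$ in this ball, Cauchy's formula with nontangential boundary values gives
$$\Phi:=\int_{\partial\Omega}F(\sigma)\otimes\big(\mu(\sigma,T)+\omega(\sigma)\big)|d\sigma|=F(T)+G(T)^*,$$
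where
$$G(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{F(\sigma)^*}{\sigma-z}\,d\sigma+\int_{\partial\Omega}F^*\omega\,|d\sigma|.$$
The kernel is positive with total mass $\rho I$, so $\|\Phi\|\le\rho$. The same argument applies with a point $z\in\Omega$ in place of $T$, and it gives $\|G(z)\|\le\rho+1$. For $Y=F(T)$ we have
$$Y^*YY^*Y=Y^*\Phi Y^*Y-(FGF)(T)^*Y.$$
Hence $\kappa^4\le\rho\kappa^3+(\rho+1)\kappa^2$, which means that $\kappa\le\rho+1$.
\end{proof}

\begin{lemma}\label{local}
Let $Q$ be a compact set of diameter at most $\eta$ that is disjoint from $\Sigma_\eta(T)$. If $h$ is matrix-valued, bounded and holomorphic on $\CC\setminus Q$, then $\|h(T)\|\le C\sup\|h\|$.
\end{lemma}
\begin{proof}
Cover $Q$ by finitely many resolvent disks $D(\lambda_j,\eta)$, each of which meets $Q$. For a generic $r\in(\eta/2,\eta)$ close to $\eta$, the union $V$ of the disks $D(\lambda_j,r)$ still contains $Q$. Also, $\overline V$ lies in a disk of radius $6r$. Thus $\ell(V)\le Cr$ by Lemma \ref{length}(i), and Lemma \ref{finite} applies.
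\end{proof}

\section{THE PSEUDOSPECTRUM}\label{secpseudo}

\subsection{A square function estimate}
Write $c=c(T)$ and fix $t>c$. For $\zeta\in\CC$, put
$$Z=\zeta-T,\qquad A=t(Z^*Z+t)^{-1},\qquad B=t(ZZ^*+t)^{-1},\qquad G=t^{-1}AZ^*.$$
These are smooth functions of $\zeta$ on the whole plane, and $0\le A,B\le1$. They satisfy
\begin{equation}\label{alg}
AZ^*=Z^*B,\qquad ZA=BZ,\qquad ZAZ^*=t(1-B),\qquad Z^*BZ=t(1-A).
\end{equation}
With $\db=\partial/\partial\bar\zeta$, we have $\db A=-t^{-1}AZA$ and $\db B=-t^{-1}BZB$. Hence
\begin{equation}\label{dG}
\db G=t^{-1}A\big(1-t^{-1}ZAZ^*\big)=t^{-1}AB.
\end{equation}
The trace of this identity is familiar from the regularization of the Brown measure \cite{Br,HS}. We use it at the level of operators.

\begin{lemma}\label{square}
For every $x\in H$,
$$\int_\CC\|B(\zeta)x\|^2\,dm(\zeta)\le\frac{\pi t}{1-c/t}\,\|x\|^2,$$
and the same holds with $A$ in place of $B$.
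\end{lemma}
\begin{proof}
At infinity, $G=\zeta^{-1}+O(|\zeta|^{-2})$ and $AB=O(|\zeta|^{-4})$. Green's formula and \eqref{dG} therefore give
$$\int_\CC AB\,dm=\pi tI.$$
Since $ZZ^*-Z^*Z=TT^*-T^*T$, the resolvent identity gives
$$A-B=t^{-1}A(TT^*-T^*T)B.$$
Thus $\|Ax-Bx\|\le(c/t)\|Bx\|$, and so
$$\Re\langle ABx,x\rangle=\Re\langle Bx,Ax\rangle\ge(1-c/t)\|Bx\|^2.$$
Integrating proves the claim for $B$. For $A$, use the adjoint of the formula for $A-B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}(i)]
Put $G_2=G(1+B)$, which is smooth on $\CC$. Off the spectrum we have $G=R(1-B)$ and $RB=AR$, so that
\begin{equation}\label{R}
R=G_2+RB^2=G_2+ARB.
\end{equation}
By \eqref{alg} and \eqref{dG},
\begin{equation}\label{dG2}
\db G_2=t^{-1}AB(1+B)-t^{-1}A(1-A)B=t^{-1}A(A+B)B.
\end{equation}

Let $F$ be holomorphic near $\Lambda_\eta(T)$, with $\|F\|\le1$ on $\Lambda_\eta(T)$. For $0<\delta<\eta$, define
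$$\chi=\min\Big\{1,\frac{\max\{\eta^2-s^2,0\}}{\eta^2-\delta^2}\Big\}.$$
This Lipschitz function is supported in $\Lambda_\eta(T)$ and equals $1$ near $\sigma(T)$. Since $|\nabla s|\le1$ and $\|R\|=1/s$, we have $|\db\chi|\,\|R\|\le(\eta^2-\delta^2)^{-1}$ almost everywhere.

The Cauchy--Green formula says that $F(T)=-\frac1\pi\int F\otimes(\db\chi)R\,dm$. Insert \eqref{R}, integrate the term containing $G_2$ by parts, and use \eqref{dG2}. The result is
$$F(T)=\frac1\pi\int_\CC F\otimes A\Big[\frac\chi t(A+B)-(\db\chi)R\Big]B\,dm.$$
The operator in brackets has norm at most $2/t+(\eta^2-\delta^2)^{-1}$. Hence
$$|\langle F(T)x,y\rangle|\le\frac1\pi\Big(\frac2t+\frac1{\eta^2-\delta^2}\Big)\int_\CC\|Bx\|\,\|Ay\|\,dm.$$
Apply the Cauchy--Schwarz inequality and Lemma \ref{square}, and let $\delta\to0$. We obtain
$$\|F(T)\|\le\frac{2+t/\eta^2}{1-c/t}.$$
The infimum of the right side over $t>c$ is $2\gamma+2+2\sqrt{\gamma(\gamma+2)}=(\sqrt\gamma+\sqrt{\gamma+2})^2$.
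\end{proof}

We also need a discrete version of Lemma \ref{square}.

\begin{lemma}\label{discrete}
Let $(\lambda_i)$ be a finite list of points with $s(\lambda_i)\ge\eta$, such that every disk of radius $\eta$ contains at most $M$ terms of the list. Then
$$\sum_i\big(\|\eta^2R(\lambda_i)^2x\|^2+\|\eta^2R(\lambda_i)^{*2}x\|^2\big)\le CM\Big(1+\frac c{\eta^2}\Big)\|x\|^2.$$
\end{lemma}
\begin{proof}
Take $t=2c+\eta^2$, and let $\zeta\in D(\lambda_i,\eta/2)$. Then $R=R(\zeta)$ has norm at most $2/\eta$. Since $Z^*Z\le ZZ^*+c$,
$$\|RZ^*\|^2=\|RZ^*ZR^*\|\le1+c\|R\|^2\le1+4c/\eta^2\le(t/\eta^2)^2.$$
From $R^2=(t^{-1}RZ^*+R^2)B$ we deduce that $\|\eta^2R^2x\|\le5\|B(\zeta)x\|$. Next, $R(\lambda_i)=\big(1+(\zeta-\lambda_i)R(\lambda_i)\big)R$, and the first factor has norm at most $3/2$. Therefore
$$\|\eta^2R(\lambda_i)^2x\|\le12\|B(\zeta)x\|.$$
Square this, average over $\zeta\in D(\lambda_i,\eta/2)$ and sum over $i$. By Lemma \ref{square}, the sum is at most $CMt\eta^{-2}\|x\|^2$. The adjoint terms are handled by replacing $T$ with $T^*$.
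\end{proof}

\subsection{Perturbations of normal operators}
The self-commutator of $N+E$ can be of order $\|N\|\|E\|$, which is far larger than $\|E\|^2$. We remove this loss by a similarity, constructed by the method of similar operators of Friedrichs \cite{Fr} and Baskakov \cite{Ba}.

\begin{lemma}\label{similar}
Let $N$ be normal and $\|E\|\le\varepsilon$. Then $N+E=ST'S^{-1}$, where $\|S\|\|S^{-1}\|\le2$ and $c(T')\le52\varepsilon^2$.
\end{lemma}
\begin{proof}
Assume $\varepsilon>0$ and put $L=6\varepsilon$. For $Y\in\mathcal B(H)$ and $\xi\in\CC$, let
$$Y(\xi)=e^{i\Re(\bar\xi N)}\,Y\,e^{-i\Re(\bar\xi N)}.$$
Because $N$ is normal, $\db Y(\xi)=\frac i2[N,Y(\xi)]$ and $\partial Y(\xi)=\frac i2[N^*,Y(\xi)]$. Let
$$\varphi(\xi)=\frac{L^2}\pi e^{-L^2|\xi|^2},\qquad k(\xi)=\frac{e^{-L^2|\xi|^2}}{\pi\xi}.$$
Then $\db k=\delta_0-\varphi$, $\|\varphi\|_1=1$, $\|k\|_1=\sqrt\pi/L$ and $\|\partial\varphi\|_1=\sqrt\pi L/2$. Define
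$$JY=\int\varphi(\xi)Y(\xi)\,dm(\xi),\qquad\Gamma Y=\frac i2\int k(\xi)Y(\xi)\,dm(\xi).$$
We have $\|J\|\le1$ and $\|\Gamma\|\le1/L$, and integration by parts gives
$$[N,\Gamma Y]=JY-Y,\qquad\|[N^*,JY]\|\le2L\|Y\|.$$

The map $Y\mapsto E+E\,\Gamma Y-(\Gamma Y)(JY)$ sends the ball $\{\|Y\|\le2\varepsilon\}$ into itself, with Lipschitz constant at most $5/6$. Let $Y$ be its fixed point, and put $S=1+\Gamma Y$ and $T'=N+JY$. Then
$$(N+E)S-ST'=-Y+E+E\,\Gamma Y-(\Gamma Y)(JY)=0.$$
Since $\|\Gamma Y\|\le1/3$, we have $\|S\|\|S^{-1}\|\le2$. Finally,
$$c(T')\le2\|[N^*,JY]\|+\|JY\|^2\le48\varepsilon^2+4\varepsilon^2.\qedhere$$
\end{proof}

\begin{proposition}\label{nu}
Let $\nu=\nu(T)$.
\begin{itemize}
\item[(i)] $\Lambda_\eta(T)$ is a complete $C(1+\nu^2/\eta^2)$-spectral set for $T$.
\item[(ii)] Lemma \ref{discrete} holds with $\nu^2$ in place of $c$.
\end{itemize}
\end{proposition}
\begin{proof}
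We can write $T=ST'S^{-1}$ with $\|S\|\|S^{-1}\|\le2$ and $c(T')\le C\nu^2$. Indeed, if $c(T)=\nu^2$ we take $S=I$. Otherwise $T$ is not normal, so $\nu>0$, and we apply Lemma \ref{similar} with $\varepsilon=2\nu$. Now $s_{T'}\ge s_T/2$. Hence $\Lambda_{\eta/2}(T')\subset\Lambda_\eta(T)$, and $s_{T'}(\lambda_i)\ge\eta/2$ whenever $s_T(\lambda_i)\ge\eta$. Apply Theorem \ref{pseudo}(i) and Lemma \ref{discrete} to $T'$ and $\eta/2$.
\end{proof}

\section{THE SETS $\Sigma_\eta(T)$}\label{secmain}

On $\Sigma_\eta(T)$ there is no room for a cutoff function, since the spectrum may reach the boundary. We shall split $F$ into a rational function that is bounded on a pseudospectrum and a sum of rapidly decaying terms, each with singularities in a small set. The splitting uses Vitushkin's localization operator (see \cite[Chapter VIII]{Ga}).

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider a matrix-valued $F$ that is holomorphic, with $\|F\|\le1$, on a bounded open set $U\supset\Sigma_\eta(T)$. Extend $F$ by zero to $\CC$. It is then holomorphic off $\partial U$.

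\textit{Step 1: localization.} Choose finitely many smooth functions $0\le\varphi_i\le1$ with $\sum\varphi_i=1$ near $\overline U$ and $|\nabla\varphi_i|\le C/\eta$, supported in the disks of diameter $\eta$ centered at distinct points of the lattice $\frac\eta3(\mathbb Z+i\mathbb Z)$. Put
$$F_i(z)=\varphi_i(z)F(z)+\frac1\pi\int\frac{F(\zeta)\,\db\varphi_i(\zeta)}{\zeta-z}\,dm(\zeta).$$
Then $\|F_i\|\le C$ on $\CC$, and $\sum F_i=F$ at every point. Also, $\db F_i=\varphi_i\db F$, so $F_i$ is holomorphic off the compact set $Q_i=\partial U\cap\supp\varphi_i$, and it vanishes at infinity. If $Q_i$ is empty, then $F_i=0$, and we discard the index $i$.

Each remaining $Q_i$ is disjoint from $\Sigma_\eta(T)$. Choose a resolvent disk $D(\lambda_i,\eta)$ that meets $Q_i$. Then $Q_i\subset D(\lambda_i,2\eta)$, and every disk of radius $\eta$ contains at most $C$ of the points $\lambda_i$, counted with repetitions.

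\textit{Step 2: removing three Laurent coefficients.} Let $b_i(z)=\eta/(z-\lambda_i)$. Where $|b_i|<1/2$, we can expand
$$F_i=\sum_{k\ge1}a_{ik}b_i^k,\qquad\|a_{ik}\|\le C2^k.$$
Put
$$p_i=\sum_{k=1}^3a_{ik}b_i^k,\qquad h_i=b_i^{-4}F_i-\sum_{k=1}^3a_{ik}b_i^{k-4}.$$
Since $b_i^{-1}$ is a polynomial, $h_i$ is holomorphic off $Q_i$. Moreover, $\|h_i\|\le C$ on $\CC$. This is clear from the definition where $|b_i|\ge1/3$, and from the series where $|b_i|\le1/3$. Lemma \ref{local} now gives
\begin{equation}\label{hi}
\|h_i(T)\|\le C.
\end{equation}
With the rational function $P=\sum p_i$, we have, away from the points $\lambda_i$,
\begin{equation}\label{split}
F=P+\sum_ib_i^4h_i.
\end{equation}

\textit{Step 3: the rational part.} Let $z\in\Lambda_{\eta/2}(T)$. Then $|z-\lambda_i|\ge s(\lambda_i)-s(z)\ge\eta/2$ for every $i$. For $\varrho\ge\eta/2$, at most $C\varrho^2/\eta^2$ of the points $\lambda_i$ lie within $\varrho$ of $z$. Hence $\sum_i|b_i(z)|^4\le C$, and \eqref{split} shows that $\|P(z)\|\le C$. By Proposition \ref{nu}(i),
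$$\|P(T)\|\le C(1+\nu^2/\eta^2).$$

\textit{Step 4: the local parts.} All terms of \eqref{split} are holomorphic near $\sigma(T)$, and $b_i(T)=-\eta R(\lambda_i)$ commutes with $h_i(T)$. By \eqref{hi} and Proposition \ref{nu}(ii),
\begin{align*}
\big|\langle(F(T)-P(T))x,y\rangle\big|&\le\sum_i\big|\langle h_i(T)b_i(T)^2x,\ b_i(T)^{*2}y\rangle\big|\\
&\le C\Big(\sum_i\|b_i(T)^2x\|^2\Big)^{1/2}\Big(\sum_i\|b_i(T)^{*2}y\|^2\Big)^{1/2}\\
&\le C(1+\nu^2/\eta^2)\|x\|\|y\|.
\end{align*}
None of the constants depends on the matrix size, so the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pert}]
By Arveson's dilation theorem (see \cite{Pa}), there is a normal operator $N$ on a space containing $H$ with $\sigma(N)\subset X$ and
$$(\zeta-T_0)^{-1}=P_H(\zeta-N)^{-1}|_H\qquad(\zeta\notin X).$$
Let $T=N+EP_H$. Then $\nu(T)\le\varepsilon$ and $s_T(\zeta)\ge\dist(\zeta,X)-\varepsilon$. If $\dist(\zeta,X)>\varepsilon$, a comparison of Neumann series gives
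$$(\zeta-T_0-E)^{-1}=P_H(\zeta-T)^{-1}|_H.$$
By Cauchy's formula, $F(T_0+E)$ is a compression of $F(T)$ for every $F$ holomorphic near $X+\varepsilon\overline\DD$.

In (i), a disk $D(\lambda,\eta)$ that misses $Y$ has $\dist(\lambda,X)\ge\eta+\varepsilon$, so it is a resolvent disk for $T$. Thus $\Sigma_\eta(T)\subset Y$. In (ii), $\Sigma_{r-\varepsilon}(T)\subset\Lambda_{r-\varepsilon}(T)\subset X+r\overline\DD$. Both claims now follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
If $T$ is invertible and $\eta\le\|T^{-1}\|^{-1}$, then $\Sigma_\eta(T)$ omits the disk $D(0,\|T^{-1}\|^{-1})$, even when $0\in W(T)$. Theorem \ref{main} bounds the GMRES residuals for $T$ by
$$\|r_k\|\le C\Big(1+\frac{\nu(T)^2}{\eta^2}\Big)\|r_0\|\min_{\deg p\le k,\ p(0)=1}\ \max_{\Sigma_\eta(T)}|p|,$$
with a prefactor that does not depend on the size of the matrix.
\end{remark}

\section{THE CONSTANT $2$}\label{sectwo}

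The idea behind Theorem \ref{two} is that $f(T)$ almost attains its norm on a vector localized near a single point $w$. Only the resolvent disks that come close to $w$ then matter, and by Lemma \ref{length}(ii) their union has perimeter at most about $4\pi\eta$.

\subsection{Localized norming vectors}
We begin with a quantitative form of Rosenblum's proof \cite{Ro} of Fuglede's theorem.

\begin{lemma}\label{fuglede}
If $c(T)=1$ and $Y$ commutes with $T$, then $\|[T^*,Y]\|\le3\|Y\|$.
\end{lemma}
\begin{proof}
Let $U(\xi)=\exp(\xi T^*-\bar\xi T)$, which is unitary. Duhamel's formula gives
$$U(\xi)^{-1}\db U(\xi)=-\int_0^1U(\tau\xi)^{-1}TU(\tau\xi)\,d\tau.$$
Differentiating in $\tau$ shows that the integrand differs from $T$ by at most $\tau|\xi|$ in norm. Hence $Y(\xi)=U(\xi)YU(\xi)^{-1}$ satisfies $\|\db Y(\xi)\|\le|\xi|\,\|Y\|$. Green's formula, applied to $Y(\xi)/\xi^2$, gives
$$[T^*,Y]=\partial Y(0)=\frac1{2\pi i}\int_{|\xi|=1}\frac{Y(\xi)}{\xi^2}\,d\xi-\frac1\pi\int_{\DD}\frac{\db Y(\xi)}{\xi^2}\,dm(\xi).$$
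The two terms have norms at most $\|Y\|$ and $2\|Y\|$.
\end{proof}

\begin{lemma}\label{norming}
Let $c(T)=1$ and $q\ge1$. If $Y$ commutes with $T$, there are $w\in\CC$ and a unit vector $u$ such that
$$\|(T-w)u\|\le Cq,\qquad\|Yu\|^2\ge(1-C/q)\|Y\|^2.$$
\end{lemma}
\begin{proof}
Assume $\|Y\|=1$ and write $T=H_1+iH_2$ with $H_j$ self-adjoint. Then $\|[H_1,H_2]\|=1/2$, and $\|[H_j,Y]\|\le3/2$ by Lemma \ref{fuglede}. Let $\chi$ be a Gaussian of width $q$ with $\|\chi\|_2=1$, so that $\|\chi'\|_2\le C/q$ and $\|\tau\chi(\tau)\|_2\le Cq$. By the spectral theorem,
$$\int_{\mathbb R}\|\chi(H_j-a)x\|^2da=\|x\|^2,\qquad\int_{\mathbb R}\|(H_j-a)\chi(H_j-a)x\|^2da\le Cq^2\|x\|^2.$$
For any operator $S$, Plancherel's theorem and the bound $\|[e^{i\tau H_j},S]\|\le|\tau|\,\|[H_j,S]\|$ give
$$\int_{\mathbb R}\|[\chi(H_j-a),S]x\|^2da\le\frac C{q^2}\|[H_j,S]\|^2\|x\|^2.$$

Define an isometry $\mathcal V:H\to L^2(\CC;H)$ by
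$$(\mathcal Vx)(a+ib)=\chi(H_2-b)\chi(H_1-a)x.$$
The estimates above, with $S=Y$ and with $S=H_1$, show that
$$\|Y\mathcal V-\mathcal VY\|\le C/q,\qquad\int\|(T-w)(\mathcal Vx)(w)\|^2dm(w)\le Cq^2\|x\|^2.$$
Take a unit vector $x$ with $\|Yx\|\ge1-1/q$, and let $v=\mathcal Vx$. Then
$$\int\Big(\|v(w)\|^2-\|Yv(w)\|^2+q^{-3}\|(T-w)v(w)\|^2\Big)dm(w)\le\frac Cq\int\|v(w)\|^2dm(w).$$
So there is a $w$ with $v(w)\ne0$ at which the left integrand is at most $Cq^{-1}\|v(w)\|^2$. Since $\|v(w)\|^2-\|Yv(w)\|^2\ge0$, the vector $u=v(w)/\|v(w)\|$ has both properties.
\end{proof}

\subsection{Reduction to the nearby disks}

\begin{proof}[Proof of Theorem \ref{two}]
After rescaling, $c(T)=1$. Write $\eta=q^4$. By Theorem \ref{main}, $\Sigma_\eta(T)$ is a $C$-spectral set for $T$, so we may assume that $q$ is large. Let $f$ be scalar and holomorphic, with $|f|\le1$, on a bounded open set $U\supset\Sigma_\eta(T)$, and extend it by zero. Apply Lemma \ref{norming} to $Y=f(T)$, and translate so that $w=0$. We obtain a unit vector $u$ with
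\begin{equation}\label{u}
\|Tu\|\le Cq,\qquad\|f(T)\|\le\|f(T)u\|+C/q.
\end{equation}

\textit{Step 1: a local function of almost the same size.} Let $\varphi=1$ for $|z|\le q^2$, let $\varphi=0$ for $|z|\ge q^3$, and let $\varphi=\log(q^3/|z|)/\log q$ in between. Put $g=\varphi f+k$, where
$$k(z)=\frac1\pi\int f(\zeta)\,\db\varphi(\zeta)\Big(\frac1{\zeta-z}-\frac1\zeta\Big)dm(\zeta).$$
Then $\db g=\varphi\,\db f$, so $g$ is holomorphic off $Q=\partial U\cap\overline D(0,q^3)$.

Let $\psi(\tau)$ be the mean of $|\zeta-1|^{-1}$ over the circle $|\zeta|=\tau$. It is $1+O(\tau)$ near $0$ and $O(1/\tau)$ near $\infty$, and it has a logarithmic singularity at $1$. Therefore $\int_0^\infty|\psi(\tau)-\mathbf 1_{\{\tau<1\}}|\,d\tau/\tau<\infty$. Since $|\db\varphi|=1/(2|\zeta|\log q)$ for $q^2<|\zeta|<q^3$, we get, for $z\ne0$,
$$|k(z)|\le\frac1{\log q}\int_{q^2}^{q^3}\psi\Big(\frac\varrho{|z|}\Big)\frac{d\varrho}\varrho\le1-\varphi(z)+\frac C{\log q}.$$
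Also $k(0)=0$. Consequently,
\begin{equation}\label{g}
|g|\le1+C/\log q\quad\text{on }\CC.
\end{equation}

\textit{Step 2: replacing $f$ by $g$.} On $D(0,q^2)$ we have $f-g=-k$, and $k$ is holomorphic there, bounded by $C$ and zero at the origin. By Schwarz's lemma inside this disk and by \eqref{g} outside it, the function $h=(f-g)/z$ is holomorphic on $U$ with $|h|\le C/q^2$. Theorem \ref{main} and \eqref{u} give
\begin{equation}\label{fg}
\|f(T)u-g(T)u\|\le\|h(T)\|\,\|Tu\|\le C/q.
\end{equation}

\textit{Step 3: estimating $g(T)$.} If $Q$ is empty, then $g$ is constant. Otherwise, cover $Q$ by finitely many resolvent disks $D(\lambda_j,\eta)$, each meeting $Q$. Then $|\lambda_j|<\eta+q^3$. On the other hand,
$$\eta\le\|(\lambda_j-T)u\|\le|\lambda_j|+Cq.$$
Choose a generic $r<\eta$ so close to $\eta$ that $V=\bigcup D(\lambda_j,r)$ contains $Q$ and $\big||\lambda_j|-r\big|\le3r/q$ for all $j$. By Lemma \ref{length}(ii), $\ell(V)/(2\pi r)\le2+Cq^{-1/3}$. The scalar part of Lemma \ref{finite} and \eqref{g} now yield, in either case,
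$$\|g(T)\|\le(2+Cq^{-1/3})(1+C/\log q).$$
Together with \eqref{u} and \eqref{fg}, this gives $\|f(T)\|\le2+C/\log q$.
\end{proof}

\section{OPTIMALITY OF THE EXPONENT}\label{secsharp}

Our examples are built from Babenko's conditional bases \cite{Bab}, estimated by the argument of Helson and Szeg\H o \cite{HSz}.

\begin{proof}[Proof of Theorem \ref{pseudo}(ii)]
Fix $a\in(0,1)$ with $2a>\theta$. Constants with the subscript $a$ depend only on $a$. Let $v(x)=|\tan(x/2)|^a$ on $(-\pi,\pi)$, and let $H_n\subset L^2(v\,dx)$ be the span of $e_j=e^{ijx}$, $0\le j<n$. Let $\Pi_j$ be the idempotent on $H_n$ that keeps the frequencies $0,\dots,j$.

We claim that $\|\Pi_j\|\le\beta:=1/\cos(\pi a/2)$. The function $h=((1-z)/(1+z))^a$ belongs to $H^1$ and has boundary values $ve^{\pm i\pi a/2}$. Hence $|v-\cos(\pi a/2)h|=\sin(\pi a/2)v$. If $u_1\in\operatorname{ran}\Pi_j$ and $u_2\in\ker\Pi_j$, then $u_2\overline{u_1}$ is an analytic polynomial vanishing at $0$, so $\int u_2\overline{u_1}h\,dx=0$. It follows that $|\langle u_2,u_1\rangle|\le\sin(\pi a/2)\|u_1\|\|u_2\|$, which proves the claim.

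For an array $b(j,k)$, $0\le j,k<n$, let $M_b$ be the operator on $H_n\otimes H_n$ that multiplies $e_j\otimes e_k$ by $b(j,k)$. Extend $b$ by zero and put
$$\Delta b(j,k)=b(j,k)-b(j+1,k)-b(j,k+1)+b(j+1,k+1).$$
Summation by parts gives $M_b=\sum_{0\le j,k<n}\Delta b(j,k)\,\Pi_j\otimes\Pi_k$, so
\begin{equation}\label{abel}
\|M_b\|\le\beta^2\sum_{0\le j,k<n}|\Delta b(j,k)|.
\end{equation}
Let $T_n=M_b$ for $b(j,k)=j+ik$. By \eqref{abel}, $\|T_n\|\le4\beta^2n$.

Suppose that $\zeta$ has distance at least $1/4$ from all the eigenvalues $j+ik$, and take $b(j,k)=(\zeta-j-ik)^{-1}$. Then $|\Delta b(j,k)|\le C(1+|\zeta-j-ik|)^{-p}$, where $p=3$ if $j,k<n-1$, $p=2$ if exactly one index equals $n-1$, and $p=1$ at the corner. The sum of these terms is bounded, so $\|(\zeta-T_n)^{-1}\|\le C\beta^2$. Hence there is an $\eta_a>0$, independent of $n$, with
$$\Lambda_{\eta_a}(T_n)\subset\bigcup_{0\le j,k<n}D(j+ik,1/4).$$

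Let $f=(-1)^{j+k}$ on $D(j+ik,1/4)$. Then $f(T_n)=\tau\otimes\tau$, where $\tau$ is translation by $\pi$ on $H_n$. The function $u=\sum_{j<n}e_j$ satisfies $|u(x)|\le\min\{n,\pi/|x|\}$, and $|u(x)|\ge n/2$ for $|x|\le1/n$. Therefore
$$\|u\|^2\le C_an^{1-a},\qquad\|\tau u\|^2=\int_{-\pi}^\pi|u(x)|^2|\cot(x/2)|^a\,dx\ge C^{-1}n^{1+a}.$$
Thus $\|f(T_n)\|=\|\tau\|^2\ge C_a^{-1}n^{2a}$. But $|f|=1$ on $\Lambda_{\eta_a}(T_n)$, and $(1+\|T_n\|/\eta_a)^\theta\le C_an^{\max\{\theta,0\}}$. Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The constant in Corollary \ref{pert}(ii) has to blow up as $r\downarrow\varepsilon$. For $\varrho>r$, take
$$T_0=\begin{pmatrix}\varrho&0\\0&-\varrho\end{pmatrix},\qquad E=\begin{pmatrix}0&\varepsilon\\-\varepsilon&0\end{pmatrix},$$
and let $f=\pm1$ near $\overline D(\pm\varrho,r)$. Then $f(T_0+E)=(T_0+E)/\sqrt{\varrho^2-\varepsilon^2}$, which has norm $\sqrt{(\varrho+\varepsilon)/(\varrho-\varepsilon)}$. So no constant smaller than $\sqrt{(r+\varepsilon)/(r-\varepsilon)}$ works for all $X$. We have not determined the exact rate of blow-up.
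\end{remark}

We have proved Theorem \ref{two} for scalar functions only. Every step of its proof extends to matrix-valued functions except the appeal to Theorem \ref{CG}, and this leaves the following problem.

\begin{question}
Is $\Sigma_\eta(T)$ a \textit{complete} $(2+o(1))$-spectral set for $T$ as $c(T)/\eta^2\to0$? Can the logarithm in Theorem \ref{two} be replaced by a power?
\end{question}

\end{document}
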